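# A short proof of the Cossidente–Pavese theorem on Cameron–Liebler line classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cossidente and Pavese constructed Cameron–Liebler line classes of $\mathrm{PG}(3,q)$, $q\ge7$ odd, with parameter $(q^2+1)/2$, by exchanging two sets of lines in the Bruen–Drudge class. We show that the exchange is the difference of two quadratic character sums along lines. Summing this identity over a spread proves their derivation theorem. Summing it over the lines through a point separates their classes from the earlier ones. As a by-product, we determine exactly which iterated derivations are equivalent under collineations.

## 1. The theorem

A *spread* of $\mathrm{PG}(3,q)$ is a set of $q^2+1$ lines that partitions the points. A set of lines is a *Cameron–Liebler class with parameter $x$* if it has exactly $x$ lines in common with every spread [2].

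Let $q$ be an odd prime power, $\omega\in\mathbb F_q$ a nonsquare, and $\chi$ the quadratic character, with $\chi(0)=0$. For $\lambda\in\mathbb F_q$, let $E_\lambda$ be the elliptic quadric defined by
$$Q_\lambda=X_1^2-\omega X_2^2+X_3X_4+\lambda X_4^2 .$$
The number $\chi_\lambda(P)=\chi(Q_\lambda(P))$ is well defined for a projective point $P$. Put $E=E_0$ and $U=(0,0,1,0)$, and let $\pi$ be the plane $X_4=0$. All the forms $Q_\lambda$ agree on $\pi$, and $E_\lambda\cap\pi=\{U\}$.

We use the textbook facts that an elliptic quadric has $q^2+1$ points, contains no line, and meets each plane in one point or in a nondegenerate conic. A line is *external*, *tangent* or *secant* if it meets the quadric in $0$, $1$ or $2$ points. Every plane therefore contains exactly $q+1$ tangents. On a tangent to $E_\lambda$ the form $Q_\lambda$ is $cx^2$ in suitable coordinates, and we call $\chi(c)=\pm1$ the *sign* of the tangent.

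The following families with parameter $(q^2+1)/2$ were known before the paper [4] of Cossidente and Pavese.

* The Bruen–Drudge class $\mathcal L'$ [1] consists of the external lines of $E$ and its tangents of sign $+1$.
* The class $\mathcal L''$ [3, 8] arises from $\mathcal L'$ by removing the lines of $\pi$ not through $U$ and adding the lines through $U$ not in $\pi$.
* The classes obtained from [5, 6] each contain all lines of some plane or all lines through some point.

Fix a nonzero square $a$ and a nonsquare $b$. Among the lines not in $\pi$ that are tangent to $E_a$ or $E_b$, let $\mathcal A$ consist of those external to $E$, and $\mathcal B$ of those secant to $E$. These are the sets used in [4], where the additional conditions on $\ell\cap\pi$ hold automatically by (4) below. Put
$$\mathcal L'''=(\mathcal L'\setminus\mathcal A)\cup\mathcal B .$$
Let $K$ be the stabilizer of $U$ in $\mathrm P\Omega^-(4,q)$, the commutator subgroup of the stabilizer of $E$ in $\mathrm{PGL}(4,q)$.

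**Theorem 1.**

1. *If $\mathcal L$ is a Cameron–Liebler class that contains $\mathcal A$ and is disjoint from $\mathcal B$, then $(\mathcal L\setminus\mathcal A)\cup\mathcal B$ is a Cameron–Liebler class with the same parameter.*
2. *$\mathcal L'$ and $\mathcal L'''$ are Cameron–Liebler classes with parameter $(q^2+1)/2$.*
3. *$\mathcal L'''$ is invariant under a subgroup of $K$ of order $q^2(q+1)$.*
4. *If $q\ge7$, no collineation maps $\mathcal L'''$ to one of the earlier classes listed above. This remains true when correlations (dualities) and complementation are also allowed, unless $q=7$ and $b=5a$.*

### Previous work and what is new

Theorem 1 contains the main results of [4]: Theorem 3.9, Proposition 3.10 and Theorem 3.13. The proof there is the only earlier one I know; see [9] for a survey of the area. It uses the orbit structure of $\mathrm P\Omega^-(4,q)$ to count, for each type of line, the members of $\mathcal A$ and $\mathcal B$ that meet it. For inequivalence, it finds the possible numbers of lines of $\mathcal L'''$ on points and in planes. This takes dozens of cases, depending on $q \bmod 4$ and on several quadratic characters.

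The new proof replaces both computations by one identity, Lemma 3. It uses no orbit tables, tight sets or division by $q \bmod 4$. It assumes no result on Cameron–Liebler classes, not even the Bruen–Drudge theorem. The proof is complete at the end of Section 3.

Section 4 gives two additions. It classifies the iterated derivations of $\mathcal L'$, whose number was left open in [4]. It also shows that the exception in part 4, which is not noted in [4], really occurs.

Writing a line class as a sum of point weights is a standard idea that goes back to [2]. Filmus [7] displays such weights for the Bruen–Drudge example with $q=3$, and formula (5) below is the analogue for all odd $q$. Gavrilyuk, Matkin and Penttila [8] verify their exchange of lines directly on spreads, as we do for this one.

## 2. Two lemmas

For a line $\ell$, let $\tau_\lambda(\ell)$ be its sign if it is tangent to $E_\lambda$, and $0$ otherwise. Put $\delta(\ell)=|\ell\cap E|-1$. We write $\mathbf 1_{\mathcal L}$ for the indicator function of a set $\mathcal L$.

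**Lemma 2.** *For every line $\ell$, every spread $\mathcal S$ and every point $P$,*
$$\sum_{R\in\ell}\chi_\lambda(R)=q\,\tau_\lambda(\ell),\tag{1}$$
$$\sum_{\ell\in\mathcal S}\tau_\lambda(\ell)=0,\tag{2}$$
$$\sum_{\ell\ni P}\tau_\lambda(\ell)=(q+1)\chi_\lambda(P).\tag{3}$$

*Proof.* Equation (1) is clear for a tangent. On any other line, completing the square gives $Q_\lambda=c(x^2-dy^2)$ with $cd\neq0$. The sum is then $\chi(c)\bigl(1+\sum_x\chi(x^2-d)\bigr)$. This is zero, because $q+\sum_x\chi(x^2-d)$ counts the solutions of $(x-z)(x+z)=d$, of which there are $q-1$.

Next, $\chi_\lambda$ sums to zero over the whole space. The points $(x_1,x_2,x_3,1)$ contribute zero, since $Q_\lambda$ runs through $\mathbb F_q$ as $x_3$ does. The points of $\pi$ contribute $q$ times the sum over the external line $X_3=X_4=0$, which is zero by (1).

A spread covers every point once, so summing (1) over it gives (2). The lines through $P$ cover every point once, and cover $P$ a further $q(q+1)$ times, so summing (1) over them gives (3). ∎

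**Lemma 3.** $\ \mathbf 1_{\mathcal B}-\mathbf 1_{\mathcal A}=\tau_a-\tau_b$.

*Proof.* Let $\ell\not\subset\pi$ be tangent to $E_\lambda$ at $R$, and let $P=\ell\cap\pi$. The tangents at $U$ lie in $\pi$, so $R\notin\pi$ and we may normalize $X_4(R)=1$. Then $Q_\lambda(xP+yR)=cx^2$ with $\chi(c)=\tau_\lambda(\ell)=\chi_0(P)$. Hence
$$Q_\mu(xP+yR)=cx^2+(\mu-\lambda)y^2\qquad(\mu\in\mathbb F_q).$$
Thus $\ell$ is tangent to no other $E_\mu$, and taking $\mu=0$ gives
$$\delta(\ell)=\chi(\lambda)\,\tau_\lambda(\ell).\tag{4}$$

Since $\chi(a)=1$ and $\chi(b)=-1$, we get $\tau_a-\tau_b=\delta=\mathbf 1_{\mathcal B}-\mathbf 1_{\mathcal A}$ on the lines not in $\pi$ that are tangent to $E_a$ or $E_b$. On all other lines both sides of the lemma vanish. For lines in $\pi$ this is because $Q_a=Q_b$ there. ∎

## 3. Proof of Theorem 1

**Part 1.** By Lemma 3, the new set has indicator $\mathbf 1_{\mathcal L}+\tau_a-\tau_b$. By (2), it meets every spread in as many lines as $\mathcal L$ does.

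**Part 2.** The definition of $\mathcal L'$ says that
$$\mathbf 1_{\mathcal L'}=\tfrac12(1-\delta+\tau_0).\tag{5}$$
The $q^2+1$ lines of a spread partition the $q^2+1$ points of $E$, so $\delta$ sums to zero over a spread. So does $\tau_0$, by (2). Hence $\mathcal L'$ has parameter $(q^2+1)/2$. It contains $\mathcal A$ and is disjoint from $\mathcal B$, so part 1 applies.

**Part 3.** Identify $(X_1,X_2)$ with $u=X_1+X_2\sqrt\omega\in\mathbb F_{q^2}$, which has norm $N(u)=X_1^2-\omega X_2^2$. Label the point $(u,z,1)$ by $[u,s]$, where $s=N(u)+z$. At this point $Q_\lambda=s+\lambda$. For $\alpha,v\in\mathbb F_{q^2}$ with $\alpha\ne0$, the maps
$$[u,s]\mapsto[\alpha u+v,\ N(\alpha)s]\qquad\text{and}\qquad[u,s]\mapsto[u^q,s]$$
are $\mathbb F_q$-affine in $(u,z)$. They therefore define projectivities, and these fix $U$, $\pi$ and $E$.

The maps of the first kind with $N(\alpha)=1$ form a group of order $q^2(q+1)$. This group preserves every $Q_\lambda$, and hence $\mathcal L'''$. It lies in $K$ because its generators are commutators. Indeed, $u\mapsto u+v$ is the commutator of $u\mapsto u+v/2$ and $u\mapsto-u$. If $N(\alpha)=1$, then $\alpha=\beta^{q-1}$ for some $\beta$, and $u\mapsto\alpha u$ is the commutator of $u\mapsto u^q$ and $u\mapsto\beta u$.

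**Part 4.** Put $h=(q+1)/2$. The sum of $\delta$ over the lines through $P$ is $q^2$ if $P\in E$, and $-q$ otherwise. By (3) and (5), the number of lines of $\mathcal L'$ through $P$ is therefore
$$h\quad(P\in E),\qquad (q+1+\chi_0(P))\,h\quad(P\notin E).\tag{6}$$
By (3) and Lemma 3, the derivation adds $2h(\chi_a(P)-\chi_b(P))$. So $P$ lies on exactly $m(P)h$ lines of $\mathcal L'''$, where
$$m(P)=\begin{cases}1,&P=U,\\ 5,&P\in E\setminus\{U\},\\ q+1+\chi_0(P)+2\chi_a(P)-2\chi_b(P),&P\notin E.\end{cases}$$
As $q\ge7$, this gives
$$3\le m(P)\le q+6\qquad(P\ne U).\tag{7}$$

*Comparison with $\mathcal L'$ and $\mathcal L''$.* Call a point or plane *light* for a class if at most $q+2$ of its lines are in the class. Call it *heavy* if at most $q+2$ of its lines are outside the class.

For both $\mathcal L'$ and $\mathcal L''$, the $q^2$ points of $E\setminus\{U\}$ are light, since only the tangents and the line to $U$ can belong to the class. By (7), $\mathcal L'''$ has no light point other than $U$, since $3h>q+2$. This rules out collineations.

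For both $\mathcal L'$ and $\mathcal L''$, the tangent planes at those $q^2$ points are heavy, since only the tangents and the line in $\pi$ can be missing. So any class obtained from them by collineations, correlations and complementation has at least $q^2$ light points or at least $q^2$ heavy points. It remains to see when $\mathcal L'''$ can have a heavy point $P$.

Such a point needs $m(P)\ge2q-2$. By (7) this forces $q=7$, and then $\chi_0(P)=\chi_a(P)=1$ and $\chi_b(P)=-1$. Thus $P\notin\pi$, and $P=[u,s]$ where $s$ and $s+a$ are nonzero squares and $s+b$ is a nonsquare. The nonzero squares of $\mathbb F_7$ are $1,2,4$. Hence $s=a$, and then $b=5a$, which is the stated exception.

*Comparison with the classes from [5, 6].* It suffices to show that every point and every plane has a line in $\mathcal L'''$ and a line outside it. For points this holds because $0<m(P)h\le(q+6)h<q^2+q+1$.

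A tangent plane of $E$ contains tangents to $E$ of both signs, by (1) applied to an external line in that plane. The derivation does not affect tangents to $E$.

Any other plane meets $E$ in a conic, so it contains $q(q+1)/2$ secants and $q(q-1)/2$ external lines. The derivation affects at most $2(q+1)<q(q-1)/2$ lines of the plane. So some external line stays in the class and some secant stays out. ∎

## 4. A by-product: all iterated derivations

This section is not needed for Theorem 1. Let $\square$ be the set of nonzero squares of $\mathbb F_q$.

Call a line *ordinary* if it neither lies in $\pi$ nor contains $U$. On such a line, completing the square gives $Q_0=cx^2-\lambda X_4^2$ with $c\neq0$. The line is then tangent to $E_\lambda$, with sign $\varepsilon=\chi_0(\ell\cap\pi)$, and to no other $E_\mu$. Call $(\lambda,\varepsilon)$ its *type*.

Let $S\subset\mathbb F_q$ have size $(q-1)/2$. Define $\mathcal L_S$ to consist of:

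* the ordinary lines of type $(\lambda,-1)$ with $\lambda\in S$, or of type $(\lambda,+1)$ with $\lambda\notin S$;
* the non-ordinary lines of $\mathcal L'$, namely the lines of $\pi$ that miss $U$ and the $h$ tangents at $U$ of sign $+1$.

By (4), $\mathcal L_\square=\mathcal L'$. On a non-ordinary line, $\tau_\lambda$ does not depend on $\lambda$. Hence
$$\mathbf 1_{\mathcal L_S}=\mathbf 1_{\mathcal L'}+\sum_{\lambda\in\square}\tau_\lambda-\sum_{\lambda\in S}\tau_\lambda .\tag{8}$$
By (2), every $\mathcal L_S$ is a Cameron–Liebler class with parameter $(q^2+1)/2$.

The derivation applies to $\mathcal L_S$ exactly when $a\in S$ and $b\notin S$, and it replaces $a$ by $b$. So the iterated derivations of $\mathcal L'$ are the classes $\mathcal L_S$ with $0\notin S$. Every $S$ has a translate that avoids $0$.

**Theorem 4.** *There is a collineation mapping $\mathcal L_S$ to $\mathcal L_T$ if and only if $T=cS^\sigma+d$ for some $c\in\square$, $d\in\mathbb F_q$ and $\sigma\in\operatorname{Aut}\mathbb F_q$.*

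*Proof.* Suppose a collineation fixes $U$ and $\pi$ and acts on the label $s$ by $s\mapsto cs^\sigma-d$, where $c\ne0$. Since $Q_\lambda=s+\lambda$, it acts on types by
$$(\lambda,\varepsilon)\mapsto(c\lambda^\sigma+d,\ \chi(c)\varepsilon),\tag{9}$$
and so it multiplies $\chi_0$ on $\pi$ by $\chi(c)$. Such a collineation exists for all $c,d,\sigma$: extend $\sigma$ to $\mathbb F_{q^2}$, choose $\alpha$ with $N(\alpha)=c$, and take $(u,z)\mapsto(\alpha u^\sigma,cz^\sigma-d)$. This proves the "if" direction.

For the converse we count lines through points. On $\pi$ the counts for $\mathcal L_S$ are given by (6), because of (3) and (8). Through a point $[u,s]$ there are $qh$ ordinary lines of each sign, since $\chi_0$ sums to zero over $\pi$. On ordinary lines, $\mathbf 1_{\mathcal L_S}=\frac{1+\varepsilon}2-\sum_{\lambda\in S}\tau_\lambda$. By (3), the number of lines of $\mathcal L_S$ through $[u,s]$ is therefore
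$$(q-2g_S(s))\,h,\qquad\text{where } g_S(s)=\sum_{\lambda\in S}\chi(s+\lambda).$$
This number equals $h$ exactly when $s+S=\square$. Also, $g_S$ is not constant, since its parity depends on whether $-s\in S$.

Let $\varphi$ be a collineation mapping $\mathcal L_S$ to $\mathcal L_T$. If more than one point lies on exactly $h$ lines of $\mathcal L_S$, then both $S$ and $T$ are translates of $\square$, and we are done. Otherwise $\varphi$ fixes $U$. It also fixes $\pi$, which is spanned by the $h\ge2$ lines of either class through $U$.

Thus $\varphi$ is a semi-affine map in $(u,z)$, with some field automorphism $\sigma$, and its first component does not involve $z$. It follows that $\varphi$ acts on the label $s$ by
$$s\mapsto cs^\sigma+r(u),$$
where $c\ne0$ and $r$ is a polynomial of degree at most two in $X_1^\sigma,X_2^\sigma$. Comparing counts gives $g_S(s)=g_T(cs^\sigma+r(u))$ for all $u$ and $s$. So the difference of any two values of $r$ is a period of $g_T$.

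If $r$ were not constant, its restriction to some line would take at least $(q+1)/2$ values. The differences of these values would cover $\mathbb F_q$, making $g_T$ constant. Hence $r$ is a constant $-d$, and (9) applies. By (6), $\varphi$ preserves $\chi_0$ on $\pi$, so $c\in\square$. Now (9) gives $T=cS^\sigma+d$. ∎

The number of iterated derivations of $\mathcal L'$ up to collineation is therefore the number of orbits of the group $\{x\mapsto cx^\sigma+d : c\in\square\}$ on the $\frac{q-1}2$-subsets of $\mathbb F_q$. For $q=p^e$ with $p$ prime, it is at least
$$\frac{2}{e\,q(q-1)}\binom{q}{(q-1)/2}.$$
Allowing correlations and complementation reduces the number by a factor of at most four.

**The exception in Theorem 1(4) occurs.** Apply (9) with $c=\omega$, $d=0$ and $\sigma=1$. This collineation maps the complement of $\mathcal L''$ to $\mathcal L_{\omega\square}$. If $q=7$ and $b=5a$, then $\mathcal L'''=\mathcal L_S$ with $S=a\{2,4,5\}$, and
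$$S+a=a\{3,5,6\}=\omega\square .$$
So in this case $\mathcal L'''$ is projectively equivalent to the complement of $\mathcal L''$. The other choices for $q=7$, namely $b=3a$ and $b=6a$, are covered by the full statement of Theorem 1(4), as are all choices for $q\ge9$.
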